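# From Car Parking to Disks and Spheres: The Decay Law of Pair Correlations in Random Sequential Adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Layers formed by irreversible adsorption lose their spatial correlations much faster than equilibrium fluids. For random sequential adsorption (RSA) in the continuum, the decay law is known only on the line. We determine its first two terms for spheres in any dimension $D$. At finite time, $\ln|g(r)-1|$ is at most $-r\ln r-\frac{D+1}{2}\,r\ln\ln r+O(r)$. This bound is attained along a sequence of distances at all times outside a set of Hausdorff dimension zero. For disks on a plane, we prove that the integrated tail of $|g-1|$ obeys the same bound uniformly up to and including the jamming limit, where only exponential decay had been established. The lower bound comes from a continuation to negative time, where all terms of the time expansion have the same sign. The bound at jamming comes from the geometry of the small holes along a straight chain of particles.

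## I. Introduction

RSA is the basic model for the irreversible adhesion of proteins and colloids to a surface [1,2]. One of its signatures is the super-exponential decay of the pair correlation function, derived for hard rods by Bonnier, Boyer and Viot [3]. The review of Talbot, Tarjus, Van Tassel and Viot [1] lists this decay among the properties that hold in every dimension. Torquato, Uche and Stillinger [4] rely on it in their analysis of saturated packings.

Less has been proved. On lattices, Ritchie [5] obtained factorial upper bounds, and Penrose and Sudbury [6] found the sign of the correlations on bipartite graphs. In the continuum at finite time, dependence can be bounded by following chains of successively earlier arrivals [7]. At jamming each region has received infinitely many arrivals, and that argument fails. Schreiber, Penrose and Yukich [8] overcame this difficulty and obtained exponential decay. We know of no lower bound in the continuum for $D\ge2$. The obstacle is that chains of even and odd length contribute with opposite signs and nearly cancel.

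Section II introduces the model and states the results. Section III treats finite times in every dimension, and Section IV extends the upper bound to the jamming limit.

## II. RSA of spheres: model and results

### A. The car parking problem

Take the particle diameter as the unit of length. For rods on a line, the law of Ref. [3], as quoted in Ref. [1], is

$$g(r)-1\propto\frac1{\Gamma(r)}\left(\frac{2}{\ln r}\right)^{r}. \tag{1}$$

The Gamma function reflects the time ordering of about $r$ successive arrivals. The logarithm appears because each step of the chain must have nearly maximal length. In $D$ dimensions each step must instead fall in a spherical cap of depth $1/\ln r$. This suggests the scale

$$M(r)=\left[r(\ln r)^{\nu}\right]^{-r},\qquad \nu=\frac{D+1}{2}. \tag{2}$$

### B. Higher dimensions

Adsorption attempts form a Poisson process of unit intensity on $\mathbb R^D\times(0,\infty)$. Two attempts are *neighbors* if their positions are at distance less than 1. An attempt is accepted if it has no earlier accepted neighbor. A point is *available* at time $s$ if no center accepted before $s$ lies at distance less than 1 from it.

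A *descending chain* is a sequence of attempts, each an earlier neighbor of the preceding one. Let $v$ be the volume of the ball of radius 1. The mean number of $n$-step chains starting at time $s$ is $(vs)^n/n!$, so all chains terminate and the model is well defined.

Let $\rho(t)$ and $\rho^{(2)}(r,t)$ be the one- and two-particle densities, with $t=\infty$ denoting jamming. Set

$$h(r,t)=g(r,t)-1=\frac{\rho^{(2)}}{\rho^2}-1,\qquad H(r,t)=\int_{|x|>r}|h(|x|,t)|\,dx .$$

Throughout, $r$ is large. The positive constants $C,c$ may change from line to line and never depend on $r$.

**Result 1 (finite times).** Let $D\ge1$, and let $F$ stand for either $|h|$ or $H$.

- (a) For each $t_0<\infty$, one has $F(r,t)\le C^rM(r)$ for all $0<t\le t_0$.
- (b) For each interval $I\subset(0,\infty)$ of positive length, $\sup_{t\in I}F(r,t)\ge c^rM(r)$.
- (c) For all $t\in(0,\infty)$ outside a set of Hausdorff dimension zero, $\limsup_{r\to\infty}[F(r,t)/M(r)]^{1/r}>0$.

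**Result 2 (up to jamming).** For $D=2$, one has $H(r,t)\le C^rM(r)$ uniformly in $0<t\le\infty$. In every dimension, $H(r,t)\le C^rr^{-r}(\ln r)^{3r}$ uniformly in $0<t\le\infty$.

For disks, the two results give

$$\ln\sup_{0<t\le\infty}H(r,t)=-r\ln r-\tfrac32\,r\ln\ln r+O(r). \tag{3}$$

Thus the factorial in Eq. (1) is universal, whereas the power of the logarithm depends on the dimension. We do not identify the $O(r)$ term, and we prove no lower bound at $t=\infty$ itself. For $D\ge3$, only the leading term is shown to be uniform up to jamming.

We repeatedly use the Mecke formula [9]. It expresses the mean of a sum over tuples of distinct attempts as an integral over the tuple, against the intensity, of the mean summand computed with that tuple added to the process.

## III. Correlations at finite time

### A. Time expansion

Measure times as fractions $u\in(0,1)$ of $t$, so that the attempts have intensity $t$. Introduce two extra attempts, the *roots* $\alpha=(0,u)$ and $\beta=(x,u')$, with $|x|=r$. The Mecke formula gives

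$$f(r,t)\equiv\frac{\rho^2-\rho^{(2)}}{t^2}=\int_0^1\!\!\int_0^1du\,du'\,\big[P(\alpha\text{ acc.})P(\beta\text{ acc.})-P(\alpha,\beta\text{ acc.})\big], \tag{4}$$

where each probability is computed with the roots it names added. Since $(1-e^{-vt})/v\le\rho\le t$, we have $|f|\le|h|\le C|f|$ for $t\le t_0$.

Call a finite set $S$ of attempts *rooted* at a given set of roots if each member has a later neighbor in $S$ or among these roots. The *cluster* of the roots is the finite set of attempts reached from them by descending chains. It determines whether the roots are accepted, and we may discard all other attempts.

Let $I(X,u)$ be the indicator that all points of a finite set $X$ are available at time $u$. If $(y,u_1)$ is the last attempt before $u$, then

$$I(X,u)=I(X,u_1)-\mathbf 1\{\operatorname{dist}(y,X)<1\}\,I(X\cup\{y\},u_1).$$

This is the pathwise form of the usual kinetic hierarchy [10,11]. Iterating it writes the indicator that $\alpha$ is accepted as $\sum_S(-1)^{|S|}$, over all sets $S$ rooted at $\alpha$.

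With two roots, run the same recursion from the later one. On reaching the time of the earlier root, its acceptance requires it to be at distance at least 1 from $X$, and adds its position to $X$. The indicator that both are accepted is therefore $\sum_S(-1)^{|S|}$ over the *admissible* sets. These are the sets rooted at $\{\alpha,\beta\}$ that contain no later neighbor of either root.

Let $\mathcal N(S)$ count the ways of splitting $S$ into a set rooted at $\alpha$ and a set rooted at $\beta$. Taking means, we find

$$f(r,t)=\sum_{n\ge0}(-t)^nb_n(r),\qquad b_n=\iint du\,du'\int_{|S|=n}\big[\mathcal N(S)-\mathbf 1\{S\text{ admissible}\}\big]\,dS, \tag{5}$$

where $dS$ is Lebesgue measure on unordered sets. The expansion converges absolutely for $|t|\le\tau_*$, with $\tau_*>0$ independent of $r$. Indeed, a cluster of size $N$ has $2^N$ subsets, and the mean of $2^N$ is finite for small $t$ by Eq. (8) below.

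Every admissible set can be split: go through its members from latest to earliest, and assign each to the same root as one of its later neighbors. Hence the integrand in Eq. (5) is nonnegative, and **all the coefficients $b_n$ are nonnegative**.

If the $n$ members of $S$ form a descending chain from $\alpha$ to $\beta$, then $\mathcal N(S)\ge1$ and $S$ is not admissible. Take $\epsilon=1/\ln r$ and $n+1=\lceil r/(1-\epsilon)\rceil$. Place the $k$th member within $\epsilon/8$ of $kx/(n+1)$ in the direction of $x$, and within $\sqrt\epsilon/4$ transversally. Each step then has squared length at most $(1-3\epsilon/4)^2+\epsilon/4<1$. The ordered times have volume $1/(n+2)!$. Since $n=r+O(r/\ln r)$, for any fixed $0<\tau\le\tau_*$ we obtain

$$f(r,-\tau)\ge\tau^nb_n\ge\frac{(c\tau\epsilon^{\nu})^n}{(n+2)!}\ge c^rM(r). \tag{6}$$

### B. Continuation to complex time

For a rooted set $S$, let $W(S)$ be the space–time region consisting of all possible earlier neighbors of its members and of the roots. The cluster equals $S$ exactly when $S$ is the set of Poisson attempts in $W(S)$. Its law on rooted sets is therefore

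$$t^{|S|}e^{-t|W(S)|}\,dS. \tag{7}$$

Insert this law into the three probabilities in Eq. (4). Say that the clusters of $\alpha$ and $\beta$, roots included, are *apart* if their spatial distance is at least 2. In that case the volumes $|W|$ add and the acceptance indicators factorize. Such configurations cancel between the two terms of Eq. (4), and we retain only the others.

Now let $t$ be complex, and put $\omega=e^{v(|t|-\operatorname{Re}t)}$. Each member or root contributes at most $v$ to $|W|$. The modulus of (7) is thus at most the cluster law at intensity $|t|$, multiplied by a factor $\omega$ for each member and each root.

Consider the branching process in which an individual $(y,u)$ has Poisson offspring of intensity $|t|$ in the region of its possible earlier neighbors. Explore first the cluster of $\alpha$ and then that of $\beta$, supplying fresh Poisson points in regions already explored. This embeds the joint cluster in two independent trees $\mathcal T_\alpha,\mathcal T_\beta$. If the clusters are not apart, the trees contain points at distance less than 2. The same holds for the two independent clusters in the first term of Eq. (4).

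Let $N$ be the size of a tree rooted at time $u$, root included. Then $\varphi(u)=E\,\omega^N$ is the smallest solution of $\varphi(u)=\omega\exp[v|t|\int_0^u(\varphi-1)]$, and hence

$$1-\frac1{\varphi(u)}=\left(1-\frac1\omega\right)e^{v|t|u} \tag{8}$$

as long as the right side is less than 1. The condition $(1-1/\omega)e^{v|t|}<1$ defines an open set of complex times containing $[0,\infty)$. Let $\Omega$ be its component containing this half-line. On each compact subset of $\Omega$, $\varphi\le K$ for some constant $K$.

Put $e=x/r$. For $\kappa\ge1$, integration over sections of the ball gives

$$\lambda(\kappa)\equiv\int_{|y|<1}e^{\kappa y\cdot e}\,dy\le Ce^{\kappa}\kappa^{-\nu}. \tag{9}$$

Apply the Mecke formula along the line of descent of an individual in generation $n$. Each of the $n+1$ individuals on this line contributes a factor at most $K$, and their positions and times contribute at most $(|t|\lambda)^n/n!$. Therefore

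$$E\Big[\omega^N\sum_{y\in\mathcal T_\alpha}e^{\kappa y\cdot e}\Big]\le Ke^{K|t|\lambda(\kappa)} .$$

The indicator that the trees come within distance 2 is at most

$$e^{-\kappa(r-2)}\sum_{y\in\mathcal T_\alpha}e^{\kappa y\cdot e}\sum_{y'\in\mathcal T_\beta}e^{-\kappa(y'-x)\cdot e}.$$

Choose $\kappa=\ln r+\nu\ln\ln r$, so that $\lambda\le Cr$ and $e^{-\kappa r}=M(r)$. By independence of the trees,

$$|f(r,t)|\le2K^2e^{-\kappa(r-2)+2K|t|\lambda}\le C^rM(r) \tag{10}$$

uniformly on compact subsets of $\Omega$. The integrands are entire in $t$ and their absolute integrals are locally bounded, so $f(r,\cdot)$ is holomorphic in $\Omega$. It agrees with the series (5) near the origin.

Equation (10), and its integral over $|x|>r$, prove Result 1(a).

### C. Return to physical times

We use two facts of potential theory [12, Secs. 3.2–3.5]. First, if subharmonic functions on a plane domain are locally uniformly bounded above, their upper limit agrees outside a polar set with its upper semicontinuous regularization, which is subharmonic. Second, a subharmonic function that is not identically $-\infty$ is finite outside a polar set. Polar sets have Hausdorff dimension zero.

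The functions

$$\psi_r(t)=\frac1r\ln\frac{|f(r,t)|}{M(r)}$$

are subharmonic in $\Omega$, and locally uniformly bounded above by Eq. (10). Fix $\tau$ so small that Eq. (6) applies at $-\tau\in\Omega$. Then $\psi_r(-\tau)\ge\ln c$.

Along any sequence $r_j\to\infty$, it follows that $\limsup_j\psi_{r_j}(t)>-\infty$ outside a polar set. This proves (c) for $|h|$. If (b) failed, some sequence would have $\psi_{r_j}\to-\infty$ throughout $I$. This is impossible, because an interval is not polar.

For $H$, apply the same argument to $\int_{|x|>r}f(|x|,t)\,dx$, whose modulus is at most $H$ at positive times. Its lower bound at $-\tau$ follows by integrating Eq. (6) over $r<|x|<r+1$.

## IV. Correlations up to the jamming limit

The constant in Eq. (10) grows with $t$, because the estimate counts every attempt. Late attempts matter only if they fall in the small available targets described by Pomeau [13] and Swendsen [14]. We now turn this picture into a bound.

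Put $T=e^{(\ln r)^3}$. For the sharp bound in $D=2$, take $\kappa=\ln r+\frac32\ln\ln r$. For the bound in general dimension, take $\kappa=\ln r-3\ln\ln r$.

### A. Chains of discrepancies

Fix a unit vector $e$, and call $y\cdot e$ the *depth* of $y$. Freeze the attempts outside the half-space of positive depth. Process 1 uses all attempts, whereas process 2 uses only those inside the half-space. A *discrepancy* is an attempt accepted in exactly one of the two processes.

**Penetration estimate.** For almost every frozen configuration, a ball of radius $1/2$ centered at depth $\ell\le r+1$ contains a discrepancy with probability at most

$$p(\ell)=C^re^{-\kappa\ell}. \tag{11}$$

Sections IV A–D prove this estimate. Put $n_0=\lceil r/\ln r\rceil$. We may assume $\ell\ge n_0+7$, since otherwise $p(\ell)\ge1$ for large $C$.

As in disagreement percolation [15], we trace a discrepancy back to its cause. Given a discrepancy $(x_k,s_k)$ in the half-space, let $(x_{k+1},s_{k+1})$ be its earliest neighbor accepted in either process. This neighbor precedes $s_k$, because $x_k$ is blocked in one process. It is not accepted in the process that accepts $x_k$, so it is again a discrepancy.

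Start in the ball, and stop at the first vertex $x_n$ of depth less than 6. Write $A_s$ for the available set of process 1. The resulting descending chain has two properties:

- (P1) $x_k\in A_{s_{k+1}}$ for $k<n$.
- (P2) Vertices of equal parity are accepted in the same process, and are thus at least 1 apart.

Partition space into cubic *cells* of diameter less than 1. By (P2), each cell contains at most two vertices. From a given initial cell there are at most $C^n$ possible sequences of cells.

### B. Local jamming

We need a quantitative form of the local saturation argument of Refs. [8,16]. It rests on the following observation.

**(G)** Let $z$ be available and $0<\delta\le1/2$. If at most $D$ centers lie within distance less than $1+\delta$ of $z$, then some ball of radius $\delta^2/10$, centered at distance $\delta/2$ from $z$, is available.

To see this, choose a unit vector $w$ with $w\cdot(y-z)\le0$ for these centers $y$. Such a vector exists for any $D$ vectors in $\mathbb R^D$. The point $z+\delta w/2$ is at distance at least $\sqrt{1+\delta^2/4}\ge1+\delta^2/10$ from these centers, and at least $1+\delta/2$ from all others.

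Let $Q$ be a cell, and let $L$ bound the number of particles that can lie within distance 2 of it. Define

$$\tau_{L+1}=T,\qquad \tau_{j+1}=\tau_j^{\,2D(D+2)+1},\qquad \delta_j=\tau_j^{-(D+2)}\qquad(0\le j\le L).$$

Call $Q$ *good* if both of the following hold for every $j\le L$.

1. No point of $Q$ has $D+1$ attempts earlier than $\tau_j$ at distances in $[1,1+\delta_j)$.
2. Every ball of radius $\delta_j^2/10$ centered within $1/4$ of $Q$ receives an attempt during $(\tau_j,\tau_{j+1})$.

Cover $Q$ by $C\delta_j^{-D}$ balls of radius $\delta_j$. The first condition then fails with probability at most $C\delta_j^{-D}(C\delta_j\tau_j)^{D+1}\le C/\tau_j$. A grid of mesh $c\delta_j^2$ shows that the second fails with probability at most $C\delta_j^{-2D}e^{-c\tau_j}$. Hence $Q$ fails to be good with probability at most $CT^{-c}$. This event depends only on attempts within distance 2 of $Q$.

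Suppose that a good cell has an available point at time $T$. By condition 1 and (G), each time $\tau_j$ has an available ball of the kind in condition 2. That ball receives an attempt before $\tau_{j+1}$. The attempt is either accepted or blocked by a new particle. Thus $L+1$ particles are adsorbed within distance 2 of $Q$, which is impossible. A good cell is therefore jammed by time $T$ in both processes.

The vertices later than $T$ form an initial segment of the chain, and lie in cells that are not good. If there are at least $n_0$ of them, the first $n_0$ occupy at least $cn_0$ cells that are pairwise more than 4 apart. By independence, this has probability at most

$$C^{n_0}(CT^{-c})^{cn_0}\le e^{-cr(\ln r)^2},$$

which is negligible in Eq. (11).

Otherwise, delete this segment and relabel the remaining vertices $0,\dots,n$. The new chain has all its times at most $T$. It starts in one of $Cr^D$ cells, and its depth decreases by at least $\ell'=\ell-n_0-7$. Note that $e^{\kappa(\ell-\ell')}\le C^r$.

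### C. Targets along a straight chain

In this subsection $D=2$, and $\eta>0$ is a small absolute constant. Define the step deficits

$$d_k=1-(x_k-x_{k+1})\cdot e>0,\qquad \sum_kd_k\le n-\ell'.$$

Call $k$ *regular* if $1\le k\le n-2$ and, for every $j\ne k$, the mean deficit of the steps between $j$ and $k$ is at most $\eta$. For regular $k$,

$$|x_j-x_k|\ge(1-\eta)|j-k|,\qquad x_{k\pm1}=x_k\mp e+O(\sqrt\eta). \tag{12}$$

Apart from three end vertices, every irregular vertex belongs to an index interval with mean deficit above $\eta$. A minimal cover by such intervals uses each step at most twice. The number $m$ of irregular vertices is therefore at most $3+4\sum d_k/\eta$, and

$$1\le e^{\kappa(n-\ell')}\,e^{-\kappa\eta(m-3)/8}\,{\prod}'e^{-\kappa d_k/2}. \tag{13}$$

The primed product runs over the steps joining two regular vertices.

Fix a regular $k$, and write $\bar s=s_{k+2}$. By (P1), the points $x_{k-1},x_k,x_{k+1}$ all belong to $A_{\bar s}$. A *wall* of $k$ is a particle of process 1, adsorbed before $\bar s$, at a position $x_k+(1+\gamma)\mathbf n$. Here $\mathbf n$ is a unit vector and the *gap* $\gamma$ lies in $[0,\eta)$. Walls have three properties.

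*There are at most four walls.* A wall is at distance at least 1 from $x_{k\pm1}$, so $|\mathbf n\cdot e|\le\frac12+O(\sqrt\eta)$. This confines it to one of two arcs of angle $60^\circ+O(\sqrt\eta)$. Distinct walls are at least $60^\circ-O(\eta)$ apart, so each arc holds at most two.

*No wall is a vertex of the chain.* The vertices earlier than $\bar s$ have $j\ge k+3$, and are too far away by Eq. (12).

*Only consecutive regular vertices can share a wall.* Equation (12) excludes index differences above 2. A common wall of $k$ and $k+2$ would lie within $O(\sqrt\eta)$ of $x_{k+1}$, contradicting $x_{k+1}\in A_{\bar s}$.

A wall $y$ shared by $k$ and $k+1$ forms a nearly equilateral triangle with these vertices. The map from $y$ to its two gaps is then at most two-to-one, with Jacobian bounded below. In integrals over wall positions we may consequently use

$$dy\le C\,d\gamma\ \ \text{(unshared wall)},\qquad dy\le C\,d\gamma\,d\gamma'\ \ \text{(shared wall)}. \tag{14}$$

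Before $\bar s$, only walls can block points of the disk of radius $\eta$ about $x_k$. An available part of this disk receives no attempt, since that attempt would be accepted and would block $x_k$. A wall leaves $x_k+z$ unblocked whenever $\mathbf n\cdot z\le\gamma$.

We use these facts to attach a *record* to $k$. It consists of a list of walls and at most three space–time sets containing no attempt. A set of volume $V$ is given the weight $e^{-V/5}$. The total weight is obtained by integrating over the listed walls and summing over the discrete choices. If $\bar s<1$, the record is empty and has weight 1. Otherwise, let $q$ be the number of walls arriving before $\bar s^{2/5}$.

**Case $q\le2$.** By (G), one of a fixed finite family of disks of radius $\eta^2/40$ near $x_k$ receives no attempt before $\bar s^{2/5}$. We record this set and list no wall. The total weight is at most $Ce^{-c\bar s^{2/5}}$.

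In the other two cases we list all $q$ walls, labeled by increasing gap. We also record the integer $N\ge1$ such that the third to arrive does so in $(N-1,N]$. By (G), one of the fixed disks receives no attempt before $N-1$. Integrating the first three arrival times and summing over $N$ gives $\sum_NN^3e^{-cN}\le C$.

**Case $q=3$.** By (G), a disk of radius $\gamma_3^2/10$, determined by the listed walls, receives no attempt before $\bar s^{2/5}$.

Consider also the rectangle centered at $x_k$ with side $\gamma_1$ along $\mathbf n_1$ and side $\gamma_2$ across it. None of the three walls blocks it. A fourth wall, whatever its position and arrival time, leaves one of its four quadrants unblocked. That quadrant has area $\gamma_1\gamma_2/4$ and receives no attempt before $\bar s$. The total weight is at most

$$C\int_{[0,\eta]^3}e^{-c\bar s\gamma_1\gamma_2-c\bar s^{2/5}\gamma_3^4}\,d\gamma\le C\,\frac{\ln(2+\bar s)}{\bar s}\,\bar s^{-1/10}.$$

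**Case $q=4$.** Use the rectangle with side $\gamma_2$ along $\mathbf n_2$ and side $\gamma_3$ across it. Walls 2, 3 and 4 do not block it, and wall 1 leaves a quadrant unblocked. No further wall can arrive. The fourth arrival time ranges over an interval of length $\bar s^{2/5}$, so the total weight is at most

$$C\bar s^{2/5}\int_{\gamma_1\le\gamma_2\le\gamma_3}e^{-c\bar s\gamma_2\gamma_3}\,d\gamma_1d\gamma_2d\gamma_3\le C\bar s^{2/5-3/2}.$$

In all cases, the total weight of the records of $k$ is at most

$$C(1+s_{k+2})^{-13/12}. \tag{15}$$

These bounds multiply along the chain. There are at most $C^n$ patterns of sharing, and Eq. (14) separates the gap integrals. A shared wall has its time in the intersection of two intervals, each of length at least 1. The length of this intersection is at most the product of the two lengths.

The exponent in Eq. (15) exceeds 1, so the bound is integrable in time. The restriction to four walls is what limits this argument to the plane.

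### D. Summation over chains

Fix $n$, the cells $Q_0,\dots,Q_n$, and the set of regular indices. For the bound in general dimension, declare every vertex irregular and use no records. Let $J$ be the set of irregular indices below $n$.

Apply the Mecke formula to the vertices and the listed walls. Hold fixed all times, all records, and the positions $x_k$ with $k\notin J$.

For $k\in J$, put

$$a_k=|Q_k\cap A_{s_{k+1}}|,\qquad V_k=\{(y,s):y\in Q_k\cap A_s,\ s<s_{k+1}\}.$$

The set $V_k$ contains no attempt, since one would be accepted and would contradict (P1). Its volume is at least $a_ks_{k+1}$.

Let $\mathcal E$ be the event that $x_k\in Q_k\cap A_{s_{k+1}}$ for all $k\in J$, and that neither the $V_k$ nor the recorded sets contain a Poisson attempt. We claim that

$$\int\prod_{k\in J}dx_k\,P(\mathcal E)\le\prod_{k\in J}\frac{C}{1+s_{k+1}}\ \prod_{\text{recorded sets}}e^{-V/5}. \tag{16}$$

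To prove this, run the process forward in time. At time $s_{k+1}$, draw $x_k$ uniformly from $Q_k\cap A_{s_{k+1}}$, to be inserted as an attempt at the later time $s_k$. (If $a_k=0$, the contribution vanishes.) Let $E^*$ denote the mean for this process. Let $\mathcal V$ be the union of the $V_k$ and the recorded sets. The left side of Eq. (16) is then

$$E^*\Big[\prod_{k\in J}a_k\ \mathbf 1\{\text{no Poisson attempt in }\mathcal V\}\Big].$$

The section of $\mathcal V$ at any time is determined by the earlier history. Consequently $e^{|\mathcal V|}\mathbf 1\{\text{no Poisson attempt in }\mathcal V\}$ is the final value of a nonnegative local martingale starting at 1. Its mean is at most 1.

Each space–time point belongs to at most two of the $V_k$. It also belongs to at most three recorded sets, because different regular vertices have disjoint $\eta$-disks. Hence $5|\mathcal V|$ is at least the sum of all their volumes. Finally, $a_k\le1$ implies

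$$a_ke^{-|V_k|/5}\le a_ke^{-a_ks_{k+1}/5}\le\frac{C}{1+s_{k+1}} .$$

Together these observations prove Eq. (16).

For $D=2$, insert Eq. (13) and integrate over the records using Eq. (15). Then integrate over the regular positions. Each step joining two regular vertices gives

$$\int_{|y|<1}e^{-\kappa(1-y\cdot e)/2}\,dy\le C\kappa^{-3/2},$$

and there are at least $n-2m$ such steps. The first vertex of each regular run, and the vertex $n$, contribute at most the volume of a cell.

We may replace $s_{k+1}$ and $s_{k+2}$ by $s_k$ in all time factors, and supply a factor $(1+s_n)^{-1}$ for the last vertex. Because the times decrease, the resulting ratios telescope. The total cost is at most $(1+T)^5\le C^r$.

Put $\zeta=\kappa^3e^{-\kappa\eta/8}$. Summing over the cells and the choice of regular indices bounds the probability of an $n$-step chain by

$$C^re^{-\kappa\ell}\big(Ce^\kappa\kappa^{-3/2}\big)^n\int_{T>s_0>\dots>s_n>0}\ \prod_{k=0}^n\left[\frac1{(1+s_k)^{13/12}}+\frac{\zeta}{1+s_k}\right]ds_k . \tag{17}$$

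The integral is at most $[12+\zeta\ln(1+T)]^{n+1}/(n+1)!$, and $\zeta\ln(1+T)\to0$ as $r\to\infty$. Since $e^\kappa\kappa^{-3/2}\le r$, the sum over $n$ is at most $C^re^{-\kappa\ell}$. This proves Eq. (11) for disks.

In general dimension, use $1\le e^{\kappa(n-\ell')}$ in place of Eq. (13). Equation (16) and the same telescoping give

$$C^re^{-\kappa\ell}\sum_n\frac{[Ce^\kappa\ln(1+T)]^{n+1}}{(n+1)!}\le C^re^{-\kappa\ell},$$

because now $e^\kappa\ln T=r$. This completes the proof of Eq. (11).

### E. Pair correlations

Let $B_0$ and $B_x$ be the open balls of radius $1/2$ centered at $0$ and $x=re$. Each holds at most one particle center. Denote their contents at time $t\le\infty$ by $Y$ and $Z$.

For integer $j$, let $Y_j$ be the content of $B_0$ computed from the attempts in $\{y\cdot e<j\}$ alone. Then $Y_{-1}$ is empty. By Eq. (11), $P(Y_j\ne Y)\le p(j)$ for $j\le\lceil r\rceil$.

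Conditionally on the attempts in $\{y\cdot e<j\}$, Eq. (11) also shows that $Z$ equals, except with probability $p(r-j)$, a variable independent of those attempts. Its conditional law is therefore within $2p(r-j)$ of its unconditional law in total variation.

Let $Z'$ be an independent copy of $Z$, and let $\chi$ be a function with $|\chi|\le1$. Expand $\chi(Y_{\lceil r\rceil},\cdot)$ in the increments $\chi(Y_j,\cdot)-\chi(Y_{j-1},\cdot)$. Each increment is determined by the attempts in $\{y\cdot e<j\}$, and vanishes unless $Y_j\ne Y_{j-1}$. Thus

$$|E\chi(Y,Z)-E\chi(Y,Z')|\le Cp(\lceil r\rceil)+C\sum_{j=0}^{\lceil r\rceil}[p(j)+p(j-1)]\,p(r-j)\le C^re^{-\kappa r}.$$

Take $\chi$ to be the sign of $h$ when both balls are occupied, and zero otherwise. This gives

$$\rho^2\int_{B_0}\int_{B_x}|h(|y-y'|,t)|\,dy\,dy'\le C^re^{-\kappa r}, \tag{18}$$

uniformly in $t\le\infty$.

The factor $e^{-\kappa r}$ equals $M(r)$ for our choice of $\kappa$ in the plane, and $r^{-r}(\ln r)^{3r}$ for the general choice. Integrating Eq. (18) over all centers $x$ with $|x|>r-1$ bounds $\rho^2|B_0|^2H(r,t)$ by the same expression, with a larger $C$. For $t\ge1$, the density is bounded below. For $t\le1$, Result 1(a) applies. This proves Result 2, and Result 1(b) then gives Eq. (3).

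In particular, $h$ has exponential moments of every order at jamming. The structure factor of the saturated packing is therefore an entire function of the wave vector in every dimension.

## References

[1] J. Talbot, G. Tarjus, P. R. Van Tassel and P. Viot, Colloids Surf. A **165**, 287 (2000); arXiv:cond-mat/9906428.

[2] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[3] B. Bonnier, D. Boyer and P. Viot, J. Phys. A **27**, 3671 (1994).

[4] S. Torquato, O. U. Uche and F. H. Stillinger, Phys. Rev. E **74**, 061308 (2006).

[5] T. L. Ritchie, J. Stat. Phys. **122**, 381 (2006); arXiv:math/0412343.

[6] M. D. Penrose and A. Sudbury, Ann. Appl. Probab. **15**, 853 (2005).

[7] M. D. Penrose and J. E. Yukich, Ann. Appl. Probab. **12**, 272 (2002).

[8] T. Schreiber, M. D. Penrose and J. E. Yukich, Commun. Math. Phys. **272**, 167 (2007); arXiv:math/0610680.

[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

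[10] G. Tarjus, P. Schaaf and J. Talbot, J. Stat. Phys. **63**, 167 (1991).

[11] R. Dickman, J.-S. Wang and I. Jensen, J. Chem. Phys. **94**, 8252 (1991).

[12] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[13] Y. Pomeau, J. Phys. A **13**, L193 (1980).

[14] R. H. Swendsen, Phys. Rev. A **24**, 504 (1981).

[15] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[16] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).
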